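\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{palatino}
\usepackage{hyperref}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cl}{\operatorname{Cliff}}
\newcommand{\Pic}{\operatorname{Pic}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Higher Clifford indices of curves on arbitrary $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $C$ be a smooth complex projective curve of genus $g\geq 5$. The Clifford index of a vector bundle $E$ of rank $n$ on $C$ is the number
$$\gamma(E):=\mu(E)-\frac{2}{n}h^0(C,E)+2,$$
which does not change when $E$ is replaced by $K_C\otimes E^{\vee}$. We say that $E$ \emph{contributes} if it is semistable and $h^i(C,E)\geq 2n$ for $i=0,1$. Following Lange and Newstead \cite{LN1}, the smallest value of $\gamma$ on contributing bundles of rank $n$ is denoted by $\Cl_n(C)$. For $n=1$ this is the classical invariant $\Cl(C)$, and direct sums show that $\Cl_n(C)\leq \Cl(C)$.

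\vskip 3pt

Suppose that $C$ lies on a $K3$ surface $S$. Green and Lazarsfeld \cite{GL} proved that all smooth curves in $|C|$ have the same Clifford index, and that a line bundle on $S$ computes it whenever it is smaller than $\lfloor\frac{g-1}{2}\rfloor$. Their theorem places no condition on $\Pic(S)$. This paper is concerned with the corresponding problem in higher rank.

\vskip 3pt

Bundles restricted from $S$ can have remarkably small Clifford index. They have produced many counterexamples to Mercat's prediction \cite{Me} that $\Cl_n(C)=\Cl(C)$, see \cite{FO1}, \cite{FO2}, \cite{LN2}, \cite{S} and \cite{AF}. It is harder to show that no other bundle on $C$ does better. When $\Pic(S)=\mathbb Z\cdot C$, Bakker and Farkas \cite{BF} achieved this in rank two. Under the same hypothesis, or more generally when $C^2$ divides the degree of every divisor on $S$, Feyzbakhsh and Li \cite{FL} proved by wall-crossing that
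$$\Cl_n(C)=\frac{2}{n}\Bigl(g-1-\Bigl\lfloor\frac{g}{n}\Bigr\rfloor\Bigr)\quad\mbox{ for } g\geq n^2\geq 4,$$
the minimum being attained by a restricted Lazarsfeld-Mukai bundle. They expect that the higher Clifford indices are computed on the surface without any assumption on the Picard group. The examples in \cite{FO2} show that one then has to allow bundles whose determinant is not $\OO_S(C)$.

\vskip 3pt

We call a Mukai vector $v=(r,D,s)\in\mathbb Z\oplus\Pic(S)\oplus\mathbb Z$ \emph{admissible} if
$$1\leq r\leq s,\qquad D^2\geq 2rs-2,\qquad 0<D\cdot C\leq r(g-1),$$
and we set $\gamma(v):=(D\cdot C-2s)/r$. For $1\leq N\leq\infty$, we define
$$\Cl_{\leq N}(C):=\inf_{n\leq N}\Cl_n(C),$$
$$\kappa_N:=\inf\Bigl(\{\Cl(C)\}\cup\{\gamma(v): v=(r,D,s)\mbox{ admissible},\ r\leq N\}\Bigr).$$
By \cite{GL}, the number $\kappa_N$ depends only on the linear system $|C|$. Our main result is the following:

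\begin{thm}\label{main}
Let $C$ be a smooth curve of genus $g\geq 5$ on an arbitrary projective $K3$ surface $S$. Assume that $N=2$, or that $N=\infty$, or that $g\geq 26$. Then
$$\Cl_{\leq N}(C)=\kappa_N.$$
In particular, $\Cl_{\leq N}$ is constant on the smooth curves in $|C|$. If it is smaller than $\Cl(C)$, then there is a $C$-stable bundle on $S$ of rank at most $N$, whose restriction to every smooth curve in $|C|$ is semistable, contributes, and has Clifford index $\kappa_N$.
\end{thm}

The curve $C$ is not required to be ample. Since $\Cl_{\leq 2}=\Cl_2$, the problem is completely solved in rank two:

\begin{cor}\label{rank2}
The rank two Clifford index is constant on the smooth curves in $|C|$. It is the minimum of $\Cl(C)$ and of the numbers
$$\frac{D\cdot C}{2}-\Bigl\lfloor\frac{D^2+2}{4}\Bigr\rfloor,\qquad\mbox{ where } D\in\Pic(S),\ \ D^2\geq 6,\ \ 0<D\cdot C\leq 2g-2.$$
\end{cor}

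Thus one can decide for every smooth curve on a $K3$ surface whether Mercat's equality holds in rank two. At the other extreme, the case $N=\infty$ is new even for Picard number one, where the answer is governed by Pell's equation.

\begin{cor}\label{pell}
Assume that $\Pic(S)=\mathbb Z\cdot C$ and $g\geq 11$. If $g-1$ is a square, then $\min_n\Cl_n(C)=2\sqrt{g-1}-2$. Otherwise
$$\min_n\Cl_n(C)=\frac{2(g-1)y}{x}-2,$$
where $(x,y)$ is the smallest positive solution of $x^2-(g-1)y^2=1$.
\end{cor}

In genus $30$, for instance, the minimum is reached for the first time in rank $9801$.

\vskip 3pt

Two limitations of Theorem \ref{main} should be pointed out. For $n\geq 3$, it gives the individual index $\Cl_n(C)$ when $\kappa_n<\kappa_{n-1}$, but it does not determine an index which exceeds one of smaller rank. Also, for $g\leq 25$ and $3\leq N<\infty$, we prove only that $\kappa_\infty\leq \Cl_{\leq N}(C)\leq\kappa_N$.

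\vskip 3pt

To bound the Clifford index of a bundle $E$ from below, we apply to $E$ the construction of Lazarsfeld \cite{L} and Mukai. We cut the resulting bundle on $S$ at a suitable slope and replace the lower part by the dual of its kernel bundle. This produces stable sheaves of total rank at least $2\rk(E)$, to which the definition of $\kappa_N$ can be applied. Slope filtrations of Lazarsfeld-Mukai bundles were studied by Lelli-Chiesa \cite{LC}, and the passage to the kernel bundle is Mukai's reflection \cite{Mu}. Bounding sections by adding copies of $\OO_S$ and then using Mukai's inequality is an idea familiar from \cite{B} and \cite{FL}.

\section{Sections of stable sheaves on a $K3$ surface}

We write $h:=C^2=2g-2$ and $\tau:=\sqrt{g-1}$. To a torsion free sheaf $F$ on $S$ we attach the additive invariants
$$r(F):=\rk(F),\quad \deg(F):=c_1(F)\cdot C,\quad s(F):=\chi(F)-r(F),\quad e(F):=\deg(F)-2\chi(F).$$
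Stability on $S$ always means slope stability with respect to the big and nef class $C$. Every torsion free sheaf has a filtration whose graded pieces are torsion free, stable and of non-increasing slopes. We fix one and call its graded pieces the \emph{factors} of the sheaf. A stable sheaf $F$ is simple, hence by \cite{Mu}
\begin{equation}\label{mukai}
c_1(F)^2\geq 2r(F)s(F)-2.
\end{equation}

If $\mu_{\min}(F)>0$, then $H^2(S,F)=\mathrm{Hom}(F,\OO_S)^{\vee}=0$. The converse holds when $F$ is globally generated outside a finite set. Indeed, a torsion free quotient of $F$ then has nef determinant. If its degree is zero, the determinant is trivial by the Hodge index theorem, and so is the double dual of the quotient.

\subsection{Admissible Mukai vectors}

Let $v=(r,D,s)$ be admissible. If $r=1$, then $h^0(S,D)\geq s+1$ and $h^0(S,D-C)=0$. Therefore $\OO_C(D)$ contributes, and
\begin{equation}\label{rankone}
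\gamma(v)\geq\Cl(C)\qquad\mbox{ for } r=1.
\end{equation}
In general, put $\mu:=D\cdot C/r\leq h/2$. The Hodge index theorem gives $2s/r\leq \mu^2/h+2/r^2$, so $\gamma(v)\geq\mu-\mu^2/h-2/r^2$. The last expression increases for $\mu\leq h/2$, and we obtain
\begin{equation}\label{hodge}
\gamma(v)\geq 2\tau\sqrt{\sigma-r^{-2}}-2\sigma\qquad\mbox{ whenever } 1\leq\sigma\leq s/r.
\end{equation}

\begin{lem}\label{attained}
The infimum defining $\kappa_N$ is non-negative and is attained.
\end{lem}

\begin{proof}
Non-negativity follows from (\ref{rankone}) and from (\ref{hodge}) with $\sigma=1$. For bounded $r$ the values $\gamma(v)$ have bounded denominators, which settles the case of finite $N$.

Let $N=\infty$. If some admissible vector has $\gamma(v)<2\tau-2$, then by (\ref{hodge}) only finitely many ranks matter. When $\tau\notin\mathbb Z$, such a vector is $(x,yC,x)$, where $x,y>0$ and $x^2-(g-1)y^2=1$. If there is none, then $\tau\in \mathbb Z$ and $(\tau,C,\tau)$ has the smallest possible value $2\tau-2$.
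\end{proof}

For the next two lemmas we fix $N$ and a real number $t$ with $0\leq t\leq\kappa_N$. We put
$$\lambda:=t+2.$$
Since $\Cl(C)\leq\frac{g-1}{2}$ and $g\geq 5$, we have $2\lambda\leq h$.

\begin{lem}\label{lattice}
Let $m$ and $\sigma$ be integers with $1\leq m\leq N$. Let $D\in\Pic(S)$ satisfy $D^2\geq 2m\sigma-2$ and $\delta:=D\cdot C>0$.
\begin{enumerate}
\item[(i)] If $\sigma\geq m$, then $\delta\geq m\lambda$.
\item[(ii)] If $m\lambda\leq\delta\leq m(h-\lambda)$, then $\delta-2\sigma\geq mt$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), either $\delta>mh/2\geq m\lambda$, or $(m,D,m)$ is admissible and $\delta-2m\geq mt$.

In (ii), the substitution $(D,\sigma)\mapsto(mC-D,\ \sigma+mh/2-\delta)$ preserves both $D^2-2m\sigma$ and $\delta-2\sigma$. We may thus assume that $\delta\leq mh/2$. If $\sigma\geq m$, then $(m,D,\sigma)$ is admissible. If $\sigma<m$, then $\delta-2\sigma>m\lambda-2m=mt$.
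\end{proof}

\begin{lem}\label{sections}
Let $\lambda\leq\mu\leq h/2$, and let $X$ be a globally generated torsion free sheaf on $S$ with $\mu_{\max}(X)\leq\mu$ and $\deg(X)\leq N\mu$. Then
$$h^0(S,X)\leq \rk(X)+\frac{\mu-t}{2\mu}\deg(X).$$
\end{lem}

\begin{proof}
After splitting off trivial summands, we may assume that $H^2(S,X)=0$. Consider the universal extension
$$0\longrightarrow H^1(S,X)\otimes\OO_S\longrightarrow\widetilde X\longrightarrow X\longrightarrow 0.$$
The sheaf $\widetilde X$ is torsion free and globally generated, and has no higher cohomology. Its slopes therefore lie in $(0,\mu]$, and $s(\widetilde X)=h^0(S,X)-\rk(X)$. It suffices to prove that $2s\leq(1-t/\mu)\delta$ for each factor of $\widetilde X$, with Mukai vector $(r,D,s)$ and degree $\delta$.

Set $m:=\min(r,N)$, so that $\delta\leq m\mu$. If $s\geq m$, then $(m,D,s)$ is admissible by (\ref{mukai}), hence $2s\leq\delta-mt\leq(1-t/\mu)\delta$. If $1\leq s<m$, then $D^2\geq 2s^2-2$ and Lemma \ref{lattice}(i) gives $2s\leq 2\delta/\lambda=(1-t/\lambda)\delta$, which is enough. The case $s\leq 0$ is clear.
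\end{proof}

\subsection{Restriction to the curve}

We now establish the inequality $\Cl_{\leq N}(C)\leq\kappa_N$, for all $N$ and $g$. There is nothing to prove if $\kappa_N=\Cl(C)$.

\begin{prop}\label{upper}
Assume that $\kappa_N<\Cl(C)$. There exists a stable bundle $\E$ on $S$ of rank at most $N$, depending only on $|C|$, with the following property. The last Harder-Narasimhan quotient $B$ of $\E|_C$ contributes, and
$$\gamma(B)\leq\kappa_N-\bigl(\mu(\E)-\mu(B)\bigr).$$
\end{prop}

\begin{proof}
{\em Step 1.} We construct $\E$. Choose an admissible vector $v$ with $\gamma(v)=\kappa_N$. A Mukai vector of positive rank and of square at least $-2$ is represented by a slope semistable sheaf, for any given ample class; see \cite{Y} and \cite{H}, Chapter 10. The walls for slope stability are locally finite in the positive cone, see \cite{HL}, Section 4.C. Hence for $A$ ample, one and the same sheaf with vector $v$ is semistable with respect to $C+\epsilon A$ for all small $\epsilon>0$. It is then $C$-semistable.

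Let $\E$ be the double dual of a factor of this sheaf for which $s/r$ is maximal. Write $r:=r(\E)$, $\mu:=\mu(\E)$ and $\sigma:=s(\E)/r$. Passing to $\E$ has preserved the slope and has not decreased $s/r$. By (\ref{mukai}) the Mukai vector of $\E$ is admissible, so
$$\sigma\geq 1,\qquad \mu=\kappa_N+2\sigma\leq h/2,\qquad h^0(S,\E)\geq r(1+\sigma).$$

\medskip

{\em Step 2.} We count the sections of $B$. Let $j:=\rk(B)$, and let $X\subset\E$ be the subsheaf generated by the kernel of $H^0(S,\E)\to H^0(C,B)$. Put $\rho:=\rk(X)$ and $i:=\max(0,\rho+j-r)$.

The saturation $\overline X$ of $X$ is a subbundle of $\E$ at the general point of $C$. Its image in $B$ has rank at least $i$ and is a quotient of $\overline X/X$. Therefore $\deg(X)\leq\rho\mu-ih$. We apply Lemma \ref{sections} with $t=\kappa_N$. As $\sigma h/\mu\geq 2\sigma\geq 1+\sigma$, it yields
$$h^0(S,X)\leq\rho+\frac{\sigma}{\mu}(\rho\mu-ih)\leq(\rho-i)(1+\sigma)\leq(r-j)(1+\sigma).$$
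It follows that $h^0(C,B)\geq j(1+\sigma)\geq 2j$. Since $\mu(B)\leq\mu\leq g-1$, the bundle $B$ contributes, and $\gamma(B)\leq\mu(B)-2\sigma$.
\end{proof}

\section{Lazarsfeld-Mukai bundles attached to vector bundles}

Throughout this section, $n$ is a rank such that $\Cl_n(C)<\Cl_m(C)$ for all $m<n$, and $E$ is a contributing bundle of rank $n$ with $\gamma(E)=\Cl_n(C)$. These assumptions also hold for $K_C\otimes E^{\vee}$. We fix $N\geq n$ and $0\leq t\leq\kappa_N$, and keep the notation $\lambda=t+2$.

\begin{lem}\label{minimal}
The bundle $E$ is globally generated. For every quotient bundle $B$ of $E$, the image of $H^0(C,E)$ in $H^0(C,B)$ has dimension at least $2\rk(B)$.
\end{lem}

\begin{proof}
Put $k:=h^0(C,E)$. We claim that $h^0(C,F)/m<k/n$ for every semistable bundle $F$ of rank $m<n$ with $\mu(F)\leq\mu(E)$. If $F$ contributes, this follows from $\gamma(F)>\gamma(E)$. If $h^0(C,F)<2m$, it is obvious. If $h^1(C,F)<2m$, it follows from Riemann-Roch, because $h^1(C,E)\geq 2n$.

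By the Harder-Narasimhan filtration, we get $h^0(C,E')<\rk(E')\,k/n$ for each non-zero subsheaf $E'\subset E$ which is not semistable or has rank less than $n$. Taking for $E'$ the kernel of $E\to B$ proves the second assertion. It also shows that the subsheaf generated by $H^0(C,E)$ is semistable of rank $n$. This subsheaf contributes, so it equals $E$ by the minimality of $\gamma(E)$.
\end{proof}

Set $V:=H^0(C,E)$. We define a vector bundle $G$ on $S$ through the mutually dual sequences
\begin{gather}
0\longrightarrow G^{\vee}\longrightarrow V\otimes\OO_S\longrightarrow E\longrightarrow 0,\notag\\
0\longrightarrow V^{\vee}\otimes\OO_S\longrightarrow G\longrightarrow K_C\otimes E^{\vee}\longrightarrow 0.\label{LM}
\end{gather}
It is globally generated and $H^1(S,G)=H^2(S,G)=0$. As $\chi(G)=h^0(C,E)+h^1(C,E)$, we find
\begin{equation}\label{eG}
c_1(G)=nC\quad\mbox{ and }\quad e(G)=2n\bigl(\gamma(E)-2\bigr).
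\end{equation}
Let $G'$ be the bundle obtained in the same way from $K_C\otimes E^{\vee}$. By (\ref{LM}), the kernel of the evaluation map of $G$ is $(G')^{\vee}$.

\subsection{Subsheaves of $G$}

A saturated subsheaf $H\subset G$ is locally free. The inclusion $V\otimes\OO_S(-C)\subset G^{\vee}$ induces a generically surjective map
$$\varphi_H:V\otimes\OO_S\longrightarrow G^{\vee}(C)\longrightarrow H^{\vee}(C).$$
On $C$, the first arrow factors through the embedding $E\hookrightarrow G^{\vee}(C)|_C$, which is the transpose of the surjection in (\ref{LM}). Hence the image of $\varphi_H|_C$ is a quotient bundle $B_H$ of $E$, and its rank equals that of the map $H|_C\to K_C\otimes E^{\vee}$.

\begin{lem}\label{maxslope}
One has $\mu_{\max}(G)\leq h-\lambda$, and likewise $\mu_{\max}(G')\leq h-\lambda$.
\end{lem}

\begin{proof}
Suppose that the first factor $H$ of $G$ has slope greater than $h-\lambda$. Then $H^{\vee}(C)$ is stable of slope less than $\lambda$. Put $\rho:=\rk(H)$ and $j:=\rk(B_H)\leq\min(\rho,n)$, and let $X$ be the image of $\varphi_H$. The cokernel of $\varphi_H$ has rank $\rho-j$ along $C$, so
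$$\deg(X)<\rho\lambda-(\rho-j)h\leq(2j-\rho)\lambda\leq N\lambda.$$
Lemma \ref{sections} with $\mu=\lambda$ gives $h^0(S,X)\leq\rho+\deg(X)/\lambda<2j$. However, the map $V\to H^0(C,B_H)$ factors through $H^0(S,X)$, and this contradicts Lemma \ref{minimal}.
\end{proof}

\begin{lem}\label{ranks}
If $H\subset G$ is saturated and $Q:=G/H$, then
$$\rk(H)+h^0(S,Q)-\rk(Q)\geq 2n.$$
\end{lem}

\begin{proof}
Put $\rho:=\rk(H)$, $j:=\rk(B_H)$ and $k:=\dim V$. Let $U:=V^{\vee}\cap H^0(S,H)$ and $a:=\dim U$.

The sheaf $Q$ surjects onto a quotient bundle $B'$ of $K_C\otimes E^{\vee}$ of rank $n-j$. The map $H^0(S,Q)\to H^0(C,B')$ has rank at least $2(n-j)$ by Lemma \ref{minimal}, and its kernel contains $V^{\vee}/U$. Thus $h^0(S,Q)\geq k-a+2(n-j)$. Since $\rk(Q)=k-\rho$, it remains to prove that
\begin{equation}\label{goal1}
2\rho-a\geq 2j.
\end{equation}

Away from $C$ we have $U\otimes\OO_S\subset H\subset V^{\vee}\otimes\OO_S$. Hence the restriction of $\varphi_H$ to $U^{\perp}\otimes\OO_S$ has rank at most $\rho-a$ generically, and therefore also along $C$. Divide $B_H$ by the saturation of the subsheaf generated by $U^{\perp}$. We obtain a quotient bundle of $E$ of rank at least $j-\rho+a$, in whose space of sections $V$ has an image of dimension at most $a$. Lemma \ref{minimal} now gives $a\geq 2(j-\rho+a)$, which is (\ref{goal1}).
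\end{proof}

\subsection{Reduction to stable sheaves}

The following statement is all that we shall need to know about $E$.

\begin{prop}\label{structure}
There exist stable sheaves $F_1,\ldots,F_\ell$ on $S$ such that:
\begin{enumerate}
\item[(i)] $\sum r(F_i)\geq 2n$, \ $\sum c_1(F_i)=nC$ \ and \ $\sum e(F_i)=2n(\gamma(E)-2)$;
\item[(ii)] $0<\mu(F_i)\leq h-\lambda$ for all $i$;
\item[(iii)] if some $F_i$ has slope less than $\lambda$, then one of the sheaves of smallest slope satisfies $\deg(F_i)<\lambda\, s(F_i)$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1.} Let $H\subset G$ be the term of the Harder-Narasimhan filtration which collects the slopes at least $\lambda$, and put $Q:=G/H$. Either sheaf may be zero. Since $H^2(S,H)=0$, the globally generated sheaf $Q$ has no higher cohomology. We define a vector bundle $P$ by
$$0\longrightarrow P^{\vee}\longrightarrow H^0(S,Q)\otimes\OO_S\longrightarrow Q\longrightarrow 0.$$
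Then $P$ is globally generated outside a finite set and $H^1(S,P)=H^2(S,P)=0$. In particular, its slopes are positive. Moreover
$$\rk(P)=h^0(S,Q)-\rk(Q),\qquad c_1(P)=c_1(Q),\qquad\chi(P)=\chi(Q).$$
We take for the $F_i$ the factors of $H$ together with those of $P$. Property (i) follows from (\ref{eG}) and Lemma \ref{ranks}.

\medskip

{\em Step 2.} We prove (ii). For the factors of $H$ this is Lemma \ref{maxslope}. Let $W$ be the image of $H^0(S,G)$ in $H^0(S,Q)$, and let $M$ be the kernel of $W\otimes\OO_S\to Q$. The quotient $P^{\vee}/M$ is trivial, and the snake lemma gives an exact sequence
$$(G')^{\vee}\longrightarrow M\longrightarrow\mathrm{Coker}\bigl\{H^0(S,H)\otimes\OO_S\to H\bigr\}\longrightarrow 0.$$
So $P^{\vee}$ is an iterated extension of a quotient of $(G')^{\vee}$, a quotient of $H$, and a trivial bundle. By Lemma \ref{maxslope}, none of these maps non-trivially to a semistable sheaf of slope less than $\lambda-h$. Hence $\mu_{\max}(P)\leq h-\lambda$.

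\medskip

{\em Step 3.} For (iii), it suffices to show that the last factor $F=P/P'$ of $P$ satisfies $\deg(F)<\lambda\, s(F)$. The slopes of $P'$ are positive, so $F$ has no higher cohomology and $h^0(S,F)=r(F)+s(F)$. Dualizing the map $H^0(S,Q)^{\vee}\otimes\OO_S\to F$, we find a subspace $W'\subset H^0(S,Q)$ of dimension at most $r(F)+s(F)$ with $F^{\vee}\subset W'\otimes\OO_S$.

Let $A$ and $K$ be the image and the kernel of $W'\otimes\OO_S\to Q$. Then $F^{\vee}\subset K\subset P^{\vee}$, so $\rk(A)\leq s(F)$. The sheaf $K/F^{\vee}$ embeds in $(P')^{\vee}$, so its degree is not positive. Thus $\deg(A)\geq\deg(F)>0$. As $\mu_{\max}(Q)<\lambda$, we conclude that
$$\deg(F)\leq\deg(A)<\lambda\rk(A)\leq\lambda\, s(F).\qedhere$$
\end{proof}

\section{Clifford indices of $K3$ sections}

We turn to the proof of Theorem \ref{main}. In view of Proposition \ref{upper}, we only have to show that $\Cl_{\leq N}(C)\geq\kappa_N$. Indeed, once this is known, the quotient $B$ in that proposition must have slope $\mu(\E)$. Then $B=\E|_C$, which is the last assertion of the theorem.

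Suppose that $\Cl_{\leq N}(C)<\kappa_N$. Let $n$ be the smallest rank with $\gamma:=\Cl_n(C)<\kappa_N$; note that $n\geq 2$. If $N$ is finite, we replace it by $n$, which is allowed because $\kappa_N\leq\kappa_n$. By \cite{LN1}, Propositions 2.6 and 3.5, one always has $\Cl_n(C)\geq\min\{\Cl(C),2\}$, hence $\gamma\geq 2$. We choose $t$ with $\gamma<t\leq\kappa_N$ and set
$$\lambda:=t+2,\qquad u:=t-2>0.$$
The sheaves provided by Proposition \ref{structure} satisfy $\sum e(F_i)=2n(\gamma-2)$. We shall reach a contradiction by proving that
\begin{equation}\label{goal}
\sum_i e(F_i)\geq 2nu.
\end{equation}

We call $F_i$ \emph{ordinary} if it has slope at least $\lambda$ and rank at most $N$. By (\ref{mukai}) and Lemma \ref{lattice}(ii),
\begin{equation}\label{ordinary}
e(F_i)\geq r(F_i)\,u\qquad\mbox{ if } F_i \mbox{ is ordinary.}
\end{equation}
We call $F_i$ \emph{heavy} if its degree is smaller than both $\lambda\, r(F_i)$ and $\lambda\, s(F_i)$. Lemma \ref{lattice}(i), with $m=\sigma=\min\{r(F_i),s(F_i),N\}$, shows that
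\begin{equation}\label{heavy}
r(F_i)>N,\quad s(F_i)>N\quad\mbox{and}\quad\deg(F_i)\geq N\lambda\qquad\mbox{ if } F_i\mbox{ is heavy.}
\end{equation}

\subsection{Unbounded rank}

\begin{proof}[Proof of Theorem \ref{main} for $N=\infty$]
By (\ref{heavy}) there is no heavy sheaf. Proposition \ref{structure}(iii) then shows that all the $F_i$ are ordinary. Their total rank is at least $2n$, so (\ref{ordinary}) implies (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{pell}]
By \cite{L}, we have $\Cl(C)=\lfloor\frac{g-1}{2}\rfloor$, which is at least $2\tau-2$ for $g\geq 11$. Let $v=(r,aC,s)$ be admissible, so that $r\geq 2a$. If $r=2$, then $\gamma(v)\geq\lfloor\frac{g-1}{2}\rfloor$. If $s>r\geq 3$, then (\ref{hodge}) with $\sigma=1+1/r$ gives $\gamma(v)\geq 2\tau-2$, because
$$\tau\bigl(\sqrt{r^2+r-1}-r\bigr)\geq\sqrt{10}\,\bigl(\sqrt{11}-3\bigr)>1.$$
If $s=r$, then $a^2\tau^2\geq r^2-1$ and $\gamma(v)=2a\tau^2/r-2$. This is less than $2\tau-2$ exactly when $r^2-(g-1)a^2=1$. In that case it equals $2\tau\sqrt{1-r^{-2}}-2$, which increases with $r$. The vectors exhibited in the proof of Lemma \ref{attained} now give the result.
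\end{proof}

\subsection{Bounded rank}

From now on $N=n$, and either $n=2$ or $g\geq 26$. We have to account for the sheaves $F_i$ of rank greater than $n$. Set
$$\eta:=\frac{h}{4}-t,\qquad q:=\frac{(n+1)^2}{n(n+2)},\qquad \psi:=1-\frac{2}{\lambda}-\frac{q\lambda}{h}.$$
The assumption on the genus enters only through the following computation.

\begin{lem}\label{numerics}
If $t$ is close enough to $\gamma$, then:
\begin{enumerate}
\item[(i)] $4n\eta\geq 2n-2$;
\item[(ii)] if $q\lambda^2>2h$, then $\psi\cdot\bigl(h+(n-1)\lambda\bigr)>(n+1)u$.
\end{enumerate}
\end{lem}

\begin{proof}
If $n=2$, then $2\gamma$ is an integer, so $\gamma\leq\Cl(C)-\frac12\leq\frac{h-2}{4}$ and (i) follows. If $n\geq 3$, the vector $(3,C,\lfloor g/3\rfloor)$ is admissible. Thus $t\leq\frac{4g-2}{9}\leq\frac{g-2}{2}$, that is, $\eta\geq\frac12$.

The difference of the two sides in (ii) equals $\Phi(\lambda)$, where
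$$\Phi(x):=h+2n+6-(2+q)x-\frac{2h}{x}-\frac{(n-1)qx^2}{h}.$$
This function decreases in the range $x\geq\sqrt{2h/q}$. It is therefore enough to find some $x\geq\lambda$ with $\Phi(x)>0$. We distinguish four cases.

\vskip 3pt

\noindent{\bf (a)} $n=2$. By the inequality of arithmetic and geometric means, and since $h\geq 8$,
$$\Phi\Bigl(\frac{h+6}{4}\Bigr)=\frac{19(h+6)}{128}+\frac{48}{h+6}-\frac{283}{64}-\frac{81}{32h}>5.3-4.5-0.4>0.$$
As $\gamma+2\leq\frac{h+6}{4}$, we conclude by continuity.

\vskip 3pt

\noindent{\bf (b)} $n=3$. Here $\lambda\leq\frac{h+8}{4}$ and $h\geq 50$, and
$$\Phi\Bigl(\frac{h+8}{4}\Bigr)=\frac{h}{10}+\frac{56}{15}-\frac{128}{15h}-\frac{8h}{h+8}>0.$$

\noindent{\bf (c)} $4\leq n\leq\tau$. The vector $(n,C,n)$ is admissible, so $\lambda\leq h/n$. Since $q\leq\frac{25}{24}$,
$$\Phi\Bigl(\frac{h}{n}\Bigr)=6+h\Bigl(1-\frac{2+q}{n}-\frac{q(n-1)}{n^2}\Bigr)\geq 6+h\Bigl(1-\frac{73}{96}-\frac{25}{128}\Bigr)>0.$$

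\noindent{\bf (d)} $n>\tau\geq 5$. Put $a:=\lfloor n/\tau\rfloor$, $r:=\lfloor a\tau\rfloor$ and $\theta:=1+1/r$. Then $5a\leq r\leq n$. Also $n<2a\tau<2r+2$, so $n-1\leq 2r$. The vector $(r,aC,r)$ is admissible, hence $\lambda\leq ah/r<2\tau\theta$. We have
$$\Phi(2\tau\theta)=2\tau^2+8-2\tau\Bigl((2+q)\theta+\frac{1}{\theta}\Bigr)-2(n-1)(q\theta^2-1).$$
From $\theta\leq\frac65$ and $q\leq\frac{49}{48}$, we get $(2+q)\theta+1/\theta<\frac92$. Furthermore,
$$(n-1)(q\theta^2-1)\leq 2r(\theta^2-1)+(n-1)(q-1)\theta^2\leq 4+\frac{2}{r}+\frac{\theta^2}{8}<5.$$
Consequently $\Phi(2\tau\theta)>2\tau^2-9\tau-2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for finite $N$]
We take $t$ as in Lemma \ref{numerics}. We call $F_i$ \emph{large} if it has slope at least $\lambda$ and rank greater than $n$. Let $w$ be the total rank of the ordinary sheaves. When discussing one sheaf $F=F_i$, we write $(r,D,s)$ for its Mukai vector and $\delta$ for its degree.

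\medskip

{\em Step 1.} We show that if sheaves of slope less than $\lambda$ occur, then $q\lambda^2>2h$ and each of them satisfies
\begin{equation}\label{rate}
e(F)\geq\psi\deg(F)>0.
\end{equation}
By Proposition \ref{structure}(iii), there is a heavy sheaf $F_0$ of smallest slope. For any heavy $F$, we have $rs\geq(n+1)^2$ by (\ref{heavy}). Then (\ref{mukai}) and the Hodge index theorem give
$$\lambda^2rs>\delta^2\geq h(2rs-2)\geq 2hrs/q.$$
Thus $q\lambda^2>2h$, and $\psi>0$ by Lemma \ref{numerics}(ii). Expanding $(\lambda r-\delta)(\lambda s-\delta)>0$, we get
$$\frac{r+s}{\delta}<\frac{1}{\lambda}+\frac{\lambda rs}{\delta^2}\leq\frac{1}{\lambda}+\frac{q\lambda}{2h},$$
which implies (\ref{rate}). Now let $F$ have slope less than $\lambda$ without being heavy. Then $r/\delta\leq r(F_0)/\deg(F_0)$ and $s/\delta\leq 1/\lambda<s(F_0)/\deg(F_0)$. So (\ref{rate}) for $F$ follows from (\ref{rate}) for $F_0$.

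In particular, $e(F_i)>0$ for every $F_i$ which is not large.

\medskip

{\em Step 2.} We reduce to the case where $w<n$ and exactly one sheaf is large or heavy. If none is, then all the $F_i$ are ordinary and (\ref{goal}) holds.

Let $F$ be large or heavy, so that $r>n$ and $\delta\geq n\lambda$. Suppose that the remaining sheaves have total degree at least $n\lambda$, that is, $\delta\leq n(h-\lambda)$. We claim that $e(F)\geq nu$. If $s\leq n$, then $F$ is large and $e(F)\geq rt-2n\geq nu$. If $s>n$, then $rs\geq n(r+s-n)$, and the claim is Lemma \ref{lattice}(ii) with $m=n$ and $\sigma=r+s-n$.

This proves (\ref{goal}) when at least two sheaves are large or heavy. Together with (\ref{ordinary}), it also proves (\ref{goal}) when $w\geq n$. In what follows, $F$ denotes the only sheaf which is large or heavy, and $p:=n-w\geq 1$.

\medskip

{\em Step 3.} Assume that $F$ is heavy. The sheaves of slope less than $\lambda$ have total degree at least $nh-w(h-\lambda)=ph+(n-p)\lambda$. By (\ref{ordinary}) and (\ref{rate}),
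$$\sum_i e(F_i)-2nu\ \geq\ f(p):=\psi\cdot\bigl(ph+(n-p)\lambda\bigr)-(n+p)u.$$
The function $f$ is affine. We have $f(0)=n(2-q\lambda^2/h)<0$, while $f(1)>0$ by Lemma \ref{numerics}(ii). Hence $f(p)>0$, and (\ref{goal}) holds.

\medskip

{\em Step 4.} Assume that $F$ is large. All the other sheaves are then ordinary, so $r\geq m:=2n-w$. It remains to prove that $e(F)\geq mu$. If $s\leq m$, then $e(F)\geq rt-2m\geq mu$.

Otherwise $D^2+2\geq 2rs\geq 2m(r+s-m)$. In terms of the class $\xi:=D-\frac{m}{2}C$, this gives
$$e(F)\geq\delta-\frac{D^2+2}{m}-2m=mu+\frac{m^2\eta-\xi^2-2}{m}.$$
We must therefore check that $\xi^2+2\leq m^2\eta$. If $w=0$, then $\xi=0$ and $m^2\eta=4n^2\eta\geq 2$ by Lemma \ref{numerics}(i).

If $w\geq 1$, consider $D':=nC-D=\frac{w}{2}C-\xi$. It is the sum of the first Chern classes of the ordinary sheaves, so $w\lambda\leq D'\cdot C\leq w(h-\lambda)$. Let $\sigma:=\lfloor((D')^2+2)/(2w)\rfloor$. Since $(D')^2$ is even, $2w\sigma\geq(D')^2+4-2w$. Lemma \ref{lattice}(ii) yields
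$$w^2t\leq w\,D'\cdot C-2w\sigma\leq\frac{w^2h}{4}-\xi^2+2w-4,$$
that is, $\xi^2+2\leq w^2\eta+2w-2$. Finally, $(m^2-w^2)\eta=4np\,\eta\geq 2n-2\geq 2w-2$ by Lemma \ref{numerics}(i). This establishes (\ref{goal}) in all cases.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rank2}]
By Theorem \ref{main}, $\Cl_2(C)=\kappa_2$. Vectors of rank one can be discarded by (\ref{rankone}). For a class $D$ with $0<D\cdot C\leq 2g-2$, the vector $(2,D,s)$ is admissible exactly when $2\leq s\leq\lfloor(D^2+2)/4\rfloor$, and $\gamma(2,D,s)$ is smallest for the largest such $s$.
\end{proof}

\end{document}
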